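\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Lift}{{\rm Lift}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cS}{\mathscr S}
\newcommand{\cA}{\mathcal A}
\newcommand{\tC}{\widetilde{\mathscr C}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

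\title[The $p$-adic Duke-Imamo{\=g}lu lifting]{On the $p$-adic Duke-Imamo{\=g}lu lifting of arbitrary level and slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime. We extend Ikeda's lifting of genus $2n$ to all $p$-adic cusp forms in the plus space, and to families of them, with no condition on the tame level or on the slope. The lifting preserves overconvergence and classicality. If $n\equiv0,1\pmod 4$, or if the slope is finite, it is injective, and a formal series is a $p$-adic, overconvergent or classical cusp form exactly when its lift is. For $n\equiv2,3\pmod4$ and infinite slope we give counterexamples. As an application, we obtain a nowhere vanishing family of Siegel cusp forms over the whole cuspidal eigencurve of tame level one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $p$-adic variation of the Shintani lifting was established by Stevens \cite{Ste94}, and Guerzhoy \cite{Gue00} applied it to the Saito-Kurokawa lifting. The present article concerns the generalization of the latter to genus $2n$, which was conjectured by Duke and Imamo{\=g}lu and constructed by Ikeda.

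Fix $n\ge1$. We call an integer $D>0$ \emph{admissible} if $(-1)^nD\equiv0,1\pmod4$, and a formal series $h=\sum c(D)q^D$ \emph{admissible} if it is supported on such $D$. For a half-integral matrix $T>0$ of size $2n$, put $D_T=\det(2T)$ and write $(-1)^nD_T=\dd_T\ff_T^2$ with $\dd_T$ a fundamental discriminant. Kohnen expressed Ikeda's lifting linearly, by means of numbers $\phi_T(a)$ which we recall in \S2.1.

\begin{fact}[\cite{Ike01,Koh02}; see also \cite{Sch03}]\label{f:ikeda}
Let $k\equiv n\pmod2$, and let $h=\sum c(D)q^D$ be a cusp form of weight $k+1/2$ in Kohnen's plus space on $\Gamma_0(4)$. Then
\[
\sum_{T>0}\ \sum_{a\mid\ff_T}a^{k-1}\phi_T(a)\,c(D_T/a^2)\,q^T
\]
is a cusp form of weight $k+n$ on $\Sp_{4n}(\Z)$. If $h$ is a Hecke eigenform, so is its lift, with the Satake parameters (\ref{eq:satake}) below for $\kappa(l)=l^k$.
\end{fact}

Panchishkin \cite{Pan07} proposed to apply this lifting to $p$-adic families. For arbitrary $n$, the best result known to us is due to Kawamura.

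\begin{fact}[{\cite[Theorem 1.3]{Kaw10}}]\label{f:kaw}
Let $p>5$, and let $P_0$ be a point of a Hida family of tame level one, with trivial Nebentypus and weight $2k_0$, where $k_0>n+1$ and $k_0\equiv n\pmod 2$. There is a formal Fourier expansion, with coefficients analytic near $P_0$, which specializes at the nearby points of trivial Nebentypus and weight $2k$, $k\equiv n\pmod2$, to multiples of $p$-stabilized Duke-Imamo{\=g}lu lifts.
\end{fact}

Our purpose is to remove all of these restrictions, to show that the resulting expansions are overconvergent modular forms, and to decide when the construction can be reversed.

Let $p$ be any prime and $N\ge1$ any integer prime to $p$. Let $R$ be a reduced affinoid algebra over a sufficiently large finite extension of $\Q_p$, for instance a field. Let
\[
\kappa:\mathcal Z=\Z_p^\times\times(\Z/N\Z)^\times\longrightarrow R^\times
\]
be a continuous character with $\kappa(-1)=(-1)^n$. We put $\kappa(a)=0$ for integers $a$ not prime to $Np$. For an admissible $h=\sum c(D)q^D\in R[[q]]$ and a prime $l$, define
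\begin{align}
\Lift_\kappa(h)&=\sum_{T>0}\ \sum_{a\mid\ff_T}\frac{\kappa(a)}a\,\phi_T(a)\,c(D_T/a^2)\,q^T,\label{eq:lift}\\
h|{\rm T}_l&=\sum_{D\ {\rm admissible}}\Bigl(c(l^2D)+\frac{\kappa(l)}l\leg{(-1)^nD}{l}c(D)+\frac{\kappa(l)^2}l\,c(D/l^2)\Bigr)q^D.\notag
\end{align}
We say that $h$ has \emph{finite slope} if it is killed by a polynomial in ${\rm T}_p$ whose constant term is a unit. We also put $\theta_\kappa=\sum_{m\ge1}\kappa(m)q^{m^2}$.

We consider three properties of $h$ (resp. of a formal Fourier expansion of genus $2n$), defined precisely in \S2:
\begin{enumerate}
\item[(P1)] it is a $p$-adic cusp form of tame level $N$ and weight $\kappa+1/2$ (resp. $\kappa+n$);
\item[(P2)] it is an overconvergent cusp form of that tame level and weight;
\item[(P3)] it is a classical cusp form of level $Np^r$, Nebentypus $\chi$ and weight $k+1/2$ (resp. $k+n$).
\end{enumerate}
In (P3), $r\ge1$ is fixed, $R$ is a field, and $\kappa(a)=a^k\chi(a)$ with $k\in\Z$ and any character $\chi$ modulo $Np^r$.

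\begin{thm}\label{t:main}
Let $h\in R[[q]]$ be admissible and $F=\Lift_\kappa(h)$.
\begin{enumerate}[\upshape (i)]
\item If $h$ has one of the properties {\upshape(P1)--(P3)}, then $F$ has the same property.
\item For $l\mid Np$ we have $F|U_l=\Lift_\kappa(h|{\rm T}_l^n)$. If $l\nmid Np$ and $h|{\rm T}_l=(\alpha_l+\beta_l)h$ with $\alpha_l\beta_l=\kappa(l)^2/l$, then the Hecke algebra at $l$ acts on $F$ through the Satake parameters
\begin{equation}\label{eq:satake}
\psi_0=\kappa(l)^nl^{-n(n+1)/2},\qquad \psi_i=\frac{\alpha_ll^i}{\kappa(l)},\qquad\psi_{n+i}=\frac{\beta_ll^i}{\kappa(l)}\qquad(1\le i\le n).
\end{equation}
\item If $n\not\equiv2\pmod4$, the coefficients of $F$ and those of $h$ generate the same module over $\Z_{(p)}[\kappa(\mathcal Z)]$. If $n\equiv2\pmod4$, this holds with $h-c(1)\theta_\kappa$ in place of $h$, and the kernel of $\Lift_\kappa$ is $R\theta_\kappa$.
\item Suppose that $F$ has one of the properties {\upshape(P1)--(P3)}. If $n\equiv0,1\pmod4$, or if $h$ has finite slope, then $h$ has the same property. If $n\equiv2,3\pmod4$, then $h|({\rm T}_l-\kappa(l)(1+l^{-1}))$ has that property for every prime $l$.
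\item For every $p$ and every $n\equiv2,3\pmod4$, there is an example with $N=1$ in which $F$ has one of the properties and $h$ does not.
\end{enumerate}
\end{thm}

Thus, for $n\equiv0,1\pmod4$, the lifting is an isometric isomorphism onto the space of $p$-adic Siegel cusp forms of the shape (\ref{eq:lift}). For $n\equiv3\pmod4$ this space can be strictly larger than the image, as Hurwitz class numbers show.

We next state the extension of Fact \ref{f:kaw} to all slopes. Let $\mathscr C$ be the cuspidal eigencurve of tame level one \cite{CM98,Buz07}, with Hecke eigenvalues $a_l$ and $U_p$-eigenvalue $a_p=\alpha$. Let $\tC$ be the normalization of the curve of pairs $(y,\kappa)$, where $\kappa$ is a character of $\Z_p^\times$ with $\kappa(-1)=(-1)^n$ and $y\in\mathscr C$ has weight $\kappa^2$.

\begin{thm}\label{t:curve}
For every prime $p$ and every $n\ge1$, there are a line bundle $\mathscr L$ on $\tC$ and an expansion ${\bf F}=\sum_{T>0}{\bf a}_Tq^T$ with ${\bf a}_T\in H^0(\tC,\mathscr L)$ satisfying the following.
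\begin{enumerate}[\upshape (i)]
\item Locally on $\tC$, ${\bf F}$ is an overconvergent cusp form of genus $2n$, tame level one and weight $\kappa+n$. It has the Satake parameters {\upshape(\ref{eq:satake})} with $\alpha_l+\beta_l=a_l$, and ${\bf F}|U_p=\alpha^n{\bf F}$.
\item ${\bf F}(x)\ne0$ for every point $x\in\tC$.
\item Suppose that $\kappa_x(z)=z^k\chi(z)$, with $k\ge1$ and $\chi$ of finite order, and that $v_p(\alpha(x))<2k-1$. Then ${\bf F}(x)$ is a classical cusp form of weight $k+n$, $p$-power level and Nebentypus $\chi$.
\item Suppose moreover that $\chi=1$ and that $x$ comes from an eigenform $f$ of level one. Let $\sum c_f(D)q^D$ correspond to $f$ in the plus space, and put $\alpha=\alpha(x)$, $\beta=p^{2k-1}/\alpha$. Then, up to a non-zero factor independent of $T$,
\[
{\bf a}_T(x)=\Bigl(1-\leg{\dd_T}p\beta p^{-k}\Bigr)c_f(|\dd_T|)\,\alpha^{v_p(\ff_T)}\prod_{l\ne p}\alpha_l^{v_l(\ff_T)}F_l(T;\beta_ll^{-k-n}),
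\]
where $F_l$ is the polynomial in {\upshape(\ref{eq:siegel})}.
\item Over an ordinary component of $\tC$, with normalized Hida algebra $\mathbb I$, the expansion ${\bf F}$ is proportional to a non-zero expansion with coefficients in $\mathbb I$.
\end{enumerate}
\end{thm}

In (v), $\mathbb I$ is the normalization of a component of Hida's ordinary Hecke algebra after base change by $\kappa\mapsto\kappa^2$. On such a component, (iii) applies at every arithmetic point. The formula in (iv) is that of the stabilized lift in \cite[Theorem 4.1]{Kaw10}, so the forms in Fact \ref{f:kaw} are, up to scalars, specializations of ${\bf F}$.

For $n=1$, $\Lambda$-adic liftings with tame level were given by Longo-Nicole \cite{LN12} and by Casazza-de Vera-Piquero \cite{CdV22}, and Saito-Kurokawa points on parabolic eigenvarieties are studied in \cite{MTW26}. The classical part of Theorem \ref{t:main}\,(i) is due to Ibukiyama \cite{Ibu12} for $n=1$. For general $n$, Ikeda-Yamana \cite{IY15} constructed an adelic lifting of representations without supercuspidal components. Theorem \ref{t:main}\,(iv) is a $p$-adic counterpart of the descriptions of the image in level one by Kohnen-Kojima \cite{KK05} and Yamana \cite{Yam10}, from whom we take the use of Fourier-Jacobi coefficients of special index.

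The proof has two steps. First we show that every Fourier-Jacobi coefficient of corank one of the lift is obtained from $h$ by a Hecke operator which does not depend on the weight (Proposition \ref{p:kernel}). Such an operator makes sense in every level, and automorphy then follows by the method of Maa\ss, Ikeda and Yamana. Secondly, we characterize overconvergence by the speed of approximation by sums of classical forms (Proposition \ref{p:BW}). This is an analogue of the Bernstein-Walsh theorem, and extends Katz's expansions to arbitrary $p$-adic weights. It lets us pass to the limit by Serre's device of raising the weight \cite{Ser73}.

\begin{rem}
We do not determine the radius of overconvergence of the lift, nor the full cokernel in infinite slope for $n\equiv2,3\pmod4$. Theorem \ref{t:curve} is stated in tame level one. In other tame levels, Theorem \ref{t:main} takes a family of half-integral weight as its input.
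\end{rem}

\begin{notation}
We fix an isomorphism $\C\simeq\C_p$, normalize $|p|=p^{-1}$, and put $e(x)=\exp(2\pi\sqrt{-1}x)$. We write $\Sym_g^*$ for the half-integral symmetric matrices of size $g$, and $A(T)$ for the coefficient of $q^T=e({\rm tr}\,TZ)$ in a Fourier expansion. The operator $U_l$ replaces $A(T)$ by $A(lT)$. The space $\cS_w(M,\chi)^{(g)}$ consists of the Siegel cusp forms of weight $w$ on $\Gamma_0^{(g)}(M)\subset\Sp_{2g}(\Z)$ with character $\mat**{*}{D}\mapsto\chi(\det D)$. We denote by ${\rm P}(\Z)$ the Siegel parabolic subgroup of $\Sp_{2g}(\Z)$, and by $\iota:\SL_2\to\Sp_{2g}$ the embedding acting on the last pair of coordinates. The letter $C$ denotes constants which may change from line to line.
\end{notation}

\section{Preliminaries}

\subsection{Classical Duke-Imamo{\=g}lu lifting}

Let $\widetilde G$ be the group of pairs $(\gamma,j)$, where $\gamma=\mat abcd\in\GL_2^+(\Q)$ and $j(\tau)$ is a holomorphic square root of $(c\tau+d)/\sqrt{\det\gamma}$. It acts in weight $k+1/2$ by $f|(\gamma,j)=j^{-2k-1}f(\gamma\tau)$. Upper triangular matrices with positive diagonal are always lifted with $j>0$. Let $\widetilde\Gamma$ be the inverse image of $\SL_2(\Z)$. For a unitary representation $\rho'$ of $\widetilde\Gamma$ with finite image, let $\cS_{k+1/2}(M,\chi,\rho')$ be the space of vector-valued cusp forms with $f|\sigma=\chi(d)\rho'(\sigma)f$ for all $\sigma$ above $\mat abcd\in\Gamma_0(M)$.

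For an admissible series $h$, put $\vec h=\sum c(D)q^{D/4}\ee_{D\bmod2}$, where $\ee_0,\ee_1$ is a basis of $\C^2$. Let $\rho$ be the representation by which $\sum_{m\in\Z}q^{m^2/4}\ee_{m\bmod 2}$ transforms if $n$ is even, and its complex conjugate if $n$ is odd. The \emph{plus space of level $M$} is
\[
\cS^+_{k+1/2}(M,\chi)=\{h\mid\vec h\in\cS_{k+1/2}(M,\chi,\rho)\}.
\]
Its elements are cusp forms on $\Gamma_0(4M)$. For $M=1$ and $k\equiv n\pmod 2$ it is Kohnen's space, which we denote by $\cS^+_{k+1/2}$ (cf. \cite{Koh80}, \cite[\S5]{EZ85}).

Put $(k_1,k_2)=(6,8)$ for $n$ even and $(9,11)$ for $n$ odd. The generators $h_i$ of $\cS^+_{k_i+1/2}$ begin with $q-56q^4$ and $q+88q^4$ in the first case, and with $q^3-2q^4$ and $q^3+10q^4$ in the second. Hence the matrix $\Xi=(\vec h_1,\vec h_2)$ lies in ${\rm diag}(q,q^{1/4})\GL_2(\Q[[q]])$, resp. ${\rm diag}(q,q^{3/4})\GL_2(\Q[[q]])$. Comparing weights and orders at infinity, we see that $\det\Xi$ is a constant multiple of $\eta^{30}$, resp. $\eta^{42}$. So every cusp form for $\rho$ on a congruence subgroup is uniquely of the form
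\begin{equation}\label{eq:coord}
\vec h=f_1\vec h_1+f_2\vec h_2,
\end{equation}
where $\Delta f_1$, $\Delta f_2$ are cusp forms of integral weight on the same group. In level one, the $f_i$ are arbitrary modular forms of weights $k-k_i$. Since forms of large even weight separate points, and jets at infinity, we obtain:

\begin{lem}\label{l:sep}
Fix finitely many admissible integers, or finitely many non-elliptic points that are inequivalent under $\SL_2(\Z)$. For all large $k\equiv n\pmod2$, the corresponding coefficients of $h\in\cS^+_{k+1/2}$, or values of $\vec h$, can be prescribed arbitrarily.\qed
\end{lem}

For $T\in\Sym_g^*(\Z_l)$, the Siegel series is
\[
b_l(T;Y)=\sum_{B\in\Sym_g(\Q_l)/\Sym_g(\Z_l)}e_l({\rm tr}\,TB)\,Y^{v_l(\nu_B)},\qquad\nu_B=[\Z_l^g+B\Z_l^g:\Z_l^g],
\]
where $e_l$ is the standard character of $\Q_l/\Z_l$. Put $\gamma_l(Y)=(1-Y)\prod_{i=1}^n(1-l^{2i}Y^2)$. For $T>0$ of size $2n$, put $\xi=\leg{\dd_T}l$ and $m=v_l(\ff_T)$. By \cite{Kit84,Kat99},
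\begin{equation}\label{eq:siegel}
b_l(T;Y)=\frac{\gamma_l(Y)}{1-\xi l^nY}\,F_l(T;Y),
\end{equation}
where $F_l$ is a polynomial of degree $2m$ and $\widetilde F_l(T;X)=X^{-m}F_l(T;l^{-n-1/2}X)$ is invariant under $X\mapsto X^{-1}$. For integers $s\ge n$, the value $b_l(T;l^{-s})$ is the local density of representations of $T$ by the split unimodular form of rank $2s$.

For any $T$ of size $2n$, we define a multiplicative function $\phi_T$ by
\begin{equation}\label{eq:phi}
\sum_{j\ge0}\phi_T(l^j)\,l^{nj}Y^j=(1-l^{2n+1}Y^2)\,\frac{b_l(T;Y)}{\gamma_l(Y)}.
\end{equation}
By the definition of $b_l$, the number $a^n\phi_T(a)$ is an integer of size at most $a^C$, and depends only on $T$ modulo $a\,\Sym^*_{2n}(\Z)$. Also, $\phi_T(l^j)$ is unchanged by $\GL_{2n}(\Z_l)$-equivalence and by scaling $T$ by $\Z_l^\times$.

Let us check that these are the numbers in Fact \ref{f:ikeda}. Define symmetric Laurent polynomials $\lambda_j$ of degree $j$ by
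\[
(1-X^2)\lambda_j(X)=X^{-j}(1-\xi l^{-1/2}X)-X^{j+1}(X-\xi l^{-1/2}).
\]
We may write $\widetilde F_l=\sum_{j=0}^mu_j\lambda_{m-j}$. Multiplying by $X^m(1-X^2)/(1-\xi l^{-1/2}X)$ and reducing modulo $X^{m+1}$, we find from (\ref{eq:siegel}) and (\ref{eq:phi}) that
\begin{equation}\label{eq:expand}
\widetilde F_l(T;X)=\sum_{j=0}^m\phi_T(l^j)\,l^{-j/2}\lambda_{m-j}(X).
\end{equation}
An eigenform with eigenvalues $l^{k-1/2}(X_l+X_l^{-1})$ satisfies $c(|\dd_T|a^2)=c(|\dd_T|)a^{k-1/2}\prod_l\lambda_{v_l(a)}(X_l)$. Therefore
\begin{equation}\label{eq:ikeda}
\sum_{a\mid\ff_T}a^{k-1}\phi_T(a)c(D_T/a^2)=c(|\dd_T|)\,\ff_T^{k-1/2}\prod_l\widetilde F_l(T;X_l),
\end{equation}
and the right side is Ikeda's definition of the Fourier coefficient.

\subsection{$p$-adic and overconvergent cusp forms}

Choose a multiple $N'\ge3$ of $N$ prime to $p$. Let $L/\Q_p$ be a finite extension, with integers $\mathcal O$, containing the $N'$-th roots of unity and the values of all characters modulo $N$. We assume that $R$ is an $L$-algebra and give it the spectral norm. For a Fourier expansion $f$, let $\|f\|$ be the supremum of the norms of its coefficients. Finite-dimensional subspaces of $R$ have orthogonal bases, so every bound for an $L$-linear map between spaces of Fourier expansions remains valid after tensoring with $R$.

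We use the following standard facts (cf. \cite[Chapter V]{FC90}, \cite[Chapter 8]{Hid04}). Let $\cA^\circ$ be the graded ring of Siegel modular forms of genus $g$ and principal level $N'$ with Fourier coefficients in $\mathcal O$, and put $\cA=\cA^\circ[1/p]$. The ring $\cA^\circ$ is finitely generated, and ${\rm Proj}\,\cA^\circ$ is the minimal compactification, on which the Hodge line bundle $\omega$ is ample. Lifting a power of the Hasse invariant and taking a norm, we get a form $E\equiv1\pmod p$ of level one and of some weight $w_0>0$ divisible by $p-1$. The ordinary locus is the affine formal scheme on which $E$ is invertible. The determinant of the multiplicative part of the $p$-divisible group defines a $\Z_p^\times$-torsor ${\rm Spf}\,V$ over it, the Igusa tower, on which $\omega$ has a canonical trivialization $\omega_{\rm can}$. By the irreducibility of this tower, evaluation at $\omega_{\rm can}$ embeds $(\cA,\|\cdot\|)$ isometrically in $V[1/p]$. In particular $\Sp_{2g}(\Z/N'\Z)$ acts isometrically on $\cA$, and so does $z\in\Z_p^\times$, acting by $z^w$ in weight $w$.

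Let $\cS^+$ and $\cS^{(2n)}$ be the spaces of forms with coefficients in $L$ in
\[
\bigoplus_{k}\bigoplus_{\chi\bmod N}\cS^+_{k+1/2}(N,\chi)\qquad\text{and}\qquad\bigoplus_k\bigoplus_{\chi\bmod N}\cS_{k+n}(N,\chi)^{(2n)}.
\]
We regard their elements as Fourier expansions and call $k$ the \emph{degree}. An elliptic modular form $f$ of level one acts on $\cS^+$ through multiplication by $f(4\tau)$. For $a=(z,b)\in\mathcal Z$, let $[a]$ act on the summand $(k,\chi)$ by $z^k\chi(b)$. The map $h\mapsto(\Delta f_1,\Delta f_2)\in\cA^2$ of (\ref{eq:coord}) and its inverse are bounded. Hence the operators $[a]$ are uniformly bounded on both spaces, and extend to their completions.

If the degrees occurring in $f=\sum f_k$ lie in an interval $[j,j+w]$, then
\begin{equation}\label{eq:comp}
\|f_k\|\le Cp^{2w}\|f\|,
\end{equation}
and the same holds in $\cA$ with $C=1$. Indeed, $z^{-j}[z]f$ is a polynomial in $z$ of degree $\le w$, bounded by $C\|f\|$ on $1+p\Z_p$. Its Mahler coefficients with respect to the polynomials $\binom{(z-1)/p}{i}$ have the same bound, and these polynomials have denominators dividing $p^ii!$.

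\begin{defn}\label{d:oc}
Let $\cS$ be $\cS^+$ (resp. $\cS^{(2n)}$). A formal expansion $f$ over $R$ is a \emph{$p$-adic cusp form} of tame level $N$ and weight $\kappa+1/2$ (resp. $\kappa+n$) if there are $f^{(m)}\in\cS\otimes_LR$ with $\|f-f^{(m)}\|\le p^{-m}$ for all $m\ge1$, and $[a]f=\kappa(a)f$ for all $a\in\mathcal Z$. It is \emph{overconvergent} if one can choose $f^{(m)}$ of degree at most $Cm$.
\end{defn}

We now show that this is the usual notion of overconvergence. Let $\mathfrak C$ be the Berkovich analytification of ${\rm Spec}\,\cA$. Away from its vertex, it is the torsor of trivializations of $\omega$. Let $K\subset\mathfrak C$ be the compact image of the Igusa tower. In \cite{Pil13,AIP15}, overconvergent forms of scalar weight are homogeneous functions on the locus where the Hodge height is small and the trivialization is close to a Hodge-Tate period. These loci are compact neighborhoods of $K$ with intersection $K$. So a $p$-adic form is overconvergent in that sense exactly when it extends analytically to a neighborhood of $K$.

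\begin{prop}\label{p:BW}
Let $\mathcal M$ be a graded submodule of a graded free module $\cA^s$. For $f\in(V[1/p]\widehat\otimes R)^s$, the following are equivalent.
\begin{enumerate}[\upshape (a)]
\item $f$ is the restriction of an element of $\mathcal M\cdot\mathcal O(U\times{\rm Sp}\,R)$ for some affinoid neighborhood $U$ of $K$.
\item There are $f^{(m)}\in\mathcal M\otimes R$ of degree at most $Cm$ with $\|f-f^{(m)}\|\le p^{-m}$.
\end{enumerate}
\end{prop}

To compare with Definition \ref{d:oc}, take for $\mathcal M$ the ideal of cusp forms, or the module of cusp forms for $\rho$ embedded by (\ref{eq:coord}). One passes from level $N'$ to level $N$ by averaging, which is a bounded operation.

\begin{proof}
We first recall why $\cA$ is dense in $V[1/p]$, a theorem of Katz and Hida. Twisting by the Igusa torsor the lattice of polynomials of degree $\le w$ that are integral on $\Z_p^\times$, we get a submodule $V_w\subset V$. The union of the $V_w$ is dense, by Mahler's theorem and the affineness of the ordinary locus. The space $V_w[1/p]$ is spanned by the sections of $\omega^k$, $k\le w$, over that locus. Finally, an integral section is congruent modulo $p^m$ to some $G/E^{jp^m}$ with $G\in\cA^\circ$, and hence to $G$.

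It follows that $K$ is the set where $|d|\le1$ for all $d\in\cA$ with $\|d\|\le1$. Consider finite families $(d_i)$ of such elements which contain $(E-1)/p$ and a set of homogeneous generators of $\cA^\circ$. By compactness, the Weierstrass domains $\{|d_i|\le\varrho\}$ with $\varrho>1$ form a basis of neighborhoods of $K$. A function on such a domain is a power series in the $d_i$ whose coefficients decay geometrically. Truncating it proves that (a) implies (b).

For the converse, we claim that for each rational $0<\epsilon<1$ there is an affinoid neighborhood $U$ of $K$ such that
\begin{equation}\label{eq:BW}
\sup\nolimits_U|G|\le p^{2\epsilon w+1}\|G\|\qquad\text{for all $w$ and all $G\in\cA$ of degree $\le w$.}
\end{equation}
Granting this, take $\epsilon<1/(2C)$. Then $\sum(f^{(m+1)}-f^{(m)})$ converges on $U\times{\rm Sp}\,R$. Submodules of finite modules over an affinoid algebra are closed, so (a) follows.

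To prove (\ref{eq:BW}), we may assume $\|G\|=1$. Choose $r$ with $p^{1-r}\le\epsilon$. Let $K_0$ be the compact set where $\cA^\circ$ and $(E-1)/p$ are bounded by $1$. Every geometric point of $K_0$ is of the form $z\cdot x$ with $x\in K$ and $|z|=1$. The condition that $z$ be at distance $<p^{-r}$ from $\Z_p^\times$ is open in $K_0$, because $\omega_{\rm can}$ is defined modulo $p^{r+1}$ over a finite \'etale cover. By compactness, we can choose $(d_i)$ so that this condition holds on $W=\{|d_i|\le1\}$. Now $G(z\cdot x)$ is a polynomial in $z$ of degree $\le w$, bounded by $1$ on $\Z_p^\times$. We take its Mahler expansion on each class modulo $p$, and use Amice's bound $|\binom ui|\le p^{i/p^{r-1}}$ for $u$ within $p^{1-r}$ of $\Z_p$ \cite{Ami64}. This gives $\sup_W|G|\le p^{\epsilon w}$.

The integral closure of $B=\mathcal O[d_i]$ in $\cA$ is finite over $B$. After enlarging the family $(d_i)$, we may therefore assume that $B$ consists of all elements of $\cA$ bounded by $1$ on $W$. Let $B_j$ be the set of polynomials of degree $\le j$ in the $d_i$ over $\mathcal O$. The ring $\mathcal R=\bigoplus B_jt^j$ is Noetherian, so the $t$-power torsion of $\mathcal R/p\mathcal R$ is killed by some $t^c$. This says that
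\[
b\in B,\quad pb\in B_j\quad\Longrightarrow\quad b\in B_{j+c}.
\]
We have $p^{\lceil\epsilon w\rceil}G\in B$, and $p^{2w}G\in B_w$ by (\ref{eq:comp}). Hence $p^{\lceil\epsilon w\rceil}G\in B_{(1+2c)w}$. So (\ref{eq:BW}) holds on $U=\{|d_i|\le p^{\epsilon/(1+2c)}\}$.
\end{proof}

The next lemma is our only tool for passing to $p$-adic limits.

\begin{lem}\label{l:transfer}
Let each of $\cS,\cS'$ be $\cS^+$ or $\cS^{(2n)}$, and let $\Psi':\cS\to\cS'$ be a linear map commuting with $\mathcal Z$. Let $\Psi$ be a bounded linear map from $\cS$ to formal expansions such that
\[
\|\Psi f-\Psi'f\|\le Cp^{-k}\|f\|
\]
for $f$ homogeneous of degree $k>n$. Then the continuous $R$-linear extension of $\Psi$ preserves {\upshape(P1)} and {\upshape(P2)}.
\end{lem}

\begin{proof}
Given $w,m\ge1$, put $j=2(w+n+mw_0)+m$ and
\[
P_{w,m}=E^j\sum_{i<m}\binom{-j}{i}(E-1)^i.
\]
As a polynomial in $E$, this is $1$ modulo $(E-1)^m$. Since $z^{w_0}E\equiv1\pmod p$, we have $[a]P_{w,m}\equiv1\pmod{p^m}$ for all $a\in\mathcal Z$. If $f$ has degree $\le w$, the degrees in $fP_{w,m}$ are at least $j-n$ and lie in an interval of length $w+n+mw_0$. So (\ref{eq:comp}) and the hypothesis, applied to the components of $[a](fP_{w,m})$, give
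\[
\bigl\|[a]\Psi'(fP_{w,m})-\Psi([a]f)\bigr\|\le Cp^{-m}\|f\|.
\]
Now let $f$ and $f^{(m)}$ be as in Definition \ref{d:oc}, with $f^{(m)}$ of degree $\le w_m$. Put $g^{(m)}=\Psi'(f^{(m)}P_{w_m,m})$. Then $\|\Psi f-g^{(m)}\|\le Cp^{-m}$ and $[a]g^{(m)}\to\kappa(a)\Psi f$, and $g^{(m)}$ has degree at most $C(w_m+m)$.
\end{proof}

\section{Cusp forms of genus 1}

\subsection{Fourier-Jacobi coefficients as Hecke operators}

Let $\rho_1,\rho_2$ be unitary representations of $\widetilde\Gamma$ with finite image. A \emph{kernel of degree $\delta$} from $\rho_1$ to $\rho_2$ is a function $\Phi$ on the elements of $\widetilde G$ lying above integral matrices of determinant $\delta$, whose values are linear maps, such that
\begin{equation}\label{eq:kernel}
\Phi(\sigma'\gamma\sigma)=\rho_2(\sigma)^{-1}\Phi(\gamma)\rho_1(\sigma')^{-1}\qquad(\sigma,\sigma'\in\widetilde\Gamma).
\end{equation}
Its adjoint $\Phi^*(\gamma)={}^t\overline{\Phi(\delta\gamma^{-1})}$ is a kernel from $\rho_2$ to $\rho_1$.

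\begin{lem}\label{l:hecke}
For all $k$, $M$ and $\chi$, a kernel defines a map $\cS_{k+1/2}(M,\chi,\rho_1)\to\cS_{k+1/2}(M,\chi,\rho_2)$ by
\[
f\longmapsto\sum_{ad=\delta,\ (a,M)=1}\ \sum_{b\bmod d}\chi(a)\,\Phi\mat ab0d\,f|\mat ab0d.
\]
\end{lem}

\begin{proof}
Let $\mathcal X$ be the set of integral matrices $\gamma=\mat abcd$ of determinant $\delta$ with $M\mid c$ and $(a,M)=1$. The matrices in the sum represent $\Gamma_0(M)\backslash\mathcal X$, and $\chi(a)\Phi(\gamma)f|\gamma$ depends only on the coset of $\gamma$. The set $\mathcal X$ is stable under right multiplication by $\Gamma_0(M)$. So the transformation law under $\sigma$ follows from (\ref{eq:kernel}) on replacing $\gamma$ by $\gamma\sigma^{-1}$. Each term vanishes at all cusps.
\end{proof}

Let $0<S\in\Sym^*_{2n-1}(\Z)$. Put $\delta=\delta_S=\det(2S)/2\in\Z$ and $\mathcal D_S=\Z^{2n-1}/2S\Z^{2n-1}$. For $r\in\Z^{2n-1}$ and $0<t\in-\frac14S^{-1}[r]+\Z$, put
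\[
T(t,r)=\begin{pmatrix}S&r/2\\{}^tr/2&t+\frac14S^{-1}[r]\end{pmatrix},\qquad\text{so that}\quad D_{T(t,r)}=4\delta t.
\]
Its $\SL_{2n}(\Z)$-class depends only on $t$ and on $r\in\mathcal D_S$. For an $\SL_{2n}(\Z)$-invariant expansion $F$, put
\[
F_S=\sum_{r\in\mathcal D_S}\sum_tA(T(t,r))\,q^t\,\ee_r.
\]
This is the vector of theta coefficients of the Fourier-Jacobi coefficient of index $S$. By the theta transformation formula, there is a Weil representation $\rho_S$ of $\widetilde\Gamma$ with the following property. The action of $\iota(\sigma)$ in weight $k+n$ on that Fourier-Jacobi coefficient replaces $F_S$ by $\rho_S(\sigma)^{-1}F_S|\sigma$, where the slash is in weight $k+1/2$. In particular, $F\mapsto F_S$ maps $\cS_{k+n}(M,\chi)^{(2n)}$ to $\cS_{k+1/2}(M,\chi,\rho_S)$.

\begin{lem}\label{l:finite}
If $T=T(t,r)$, $a\mid\ff_T$ and $\phi_T(a)\ne0$, then $a\mid2\delta$.
\end{lem}

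\begin{proof}
Suppose that $j=v_l(a)>v_l(2\delta)$. Since $l^{2j}\mid4\delta t$, we have $v_l(t)\ge j$. So $T$ is congruent modulo $l^j$ to the singular matrix $T_0=T-{\rm diag}(0,\dots,0,t)\in\Sym^*_{2n}(\Z_l)$. Over $\Z_l$ we have $T_0\simeq S'\perp0$, where $S'$ represents $S$. Kitaoka's formula \cite[Theorem 1]{Kit84} states that
\[
b_l(S'\perp0;Y)=\frac{(1-Y)(1+lY)}{1-l^{2n+1}Y^2}\,b_l(S';lY).
\]
Moreover $b_l(S';Y)=(1-Y)\prod_{i=1}^{n-1}(1-l^{2i}Y^2)\,F_l(S';Y)$, where $F_l(S';Y)$ is a polynomial of degree $v_l(\delta_{S'})\le v_l(\delta)$ \cite{Kat99}. Hence the series (\ref{eq:phi}) for $T_0$ equals $F_l(S';lY)$, which has degree $<j$. So $\phi_T(l^j)=\phi_{T_0}(l^j)=0$.
\end{proof}

For an admissible series $h$ and $a\ge1$, put
\[
X_a(h)=\sum_{r,t}\phi_{T(t,r)}(a)\,c(4\delta t/a^2)\,q^t\,\ee_r.
\]
Only terms with $a\mid\ff_{T(t,r)}$ occur, since $c$ is supported on admissible integers.

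\begin{prop}\label{p:kernel}
We have $X_a=0$ unless $a\mid\delta$. There is a kernel $\Phi_S$ of degree $\delta$ from $\rho$ to $\rho_S$ such that, for $ad=\delta$, every $k$ and every admissible $h$,
\begin{equation}\label{eq:Xa}
a^{k-1}X_a(h)=\delta^{k/2+1/4}\sum_{b\bmod d}\Phi_S\mat ab0d\,\vec h|\mat ab0d.
\end{equation}
\end{prop}

\begin{proof}
The coefficient of $c(D)q^{a^2D/4\delta}\ee_r$ in $X_a(h)$ has period $4\delta$ as a function of $D$. Indeed, adding $4\delta$ to $D$ adds $a^2$ to $t$, which does not change $T(t,r)$ modulo $a$. By finite Fourier inversion there are matrices $C_{a,x}$, independent of $h$, such that
\[
X_a(h)=\sum_{x\in\delta^{-1}\Z,\ 0\le x<1}C_{a,x}\,\vec h(a^2\tau/\delta+x).
\]
Put $\gamma_{a,x}=\mat a{x\delta/a}0{\delta/a}$. These rational matrices lie in distinct cosets $\SL_2(\Z)\gamma$. Define $\Phi$ on all elements of $\widetilde G$ of determinant $\delta$ by
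\[
\Phi(\sigma'\gamma_{a,x})=a^{-3/2}C_{a,x}\,\rho(\sigma')^{-1}\qquad(\sigma'\in\widetilde\Gamma),
\]
and by zero elsewhere. It does not depend on $k$, and it is supported on finitely many cosets by Lemma \ref{l:finite}. If $h\in\cS^+_{k+1/2}$ and $F$ is its lift in Fact \ref{f:ikeda}, then
\[
F_S=\sum_aa^{k-1}X_a(h)=\delta^{k/2+1/4}\sum_{\widetilde\Gamma\gamma}\Phi(\gamma)\,\vec h|\gamma.
\]
Since $F_S|\sigma=\rho_S(\sigma)F_S$ for $\sigma\in\widetilde\Gamma$, we obtain
\[
\sum_{\widetilde\Gamma\gamma}\bigl(\Phi(\gamma\sigma^{-1})-\rho_S(\sigma)\Phi(\gamma)\bigr)\,\vec h|\gamma=0.
\]
Evaluate this finite sum at a transcendental point $\tau$. The points $\gamma\tau$ are non-elliptic and pairwise inequivalent. By Lemma \ref{l:sep}, applied with $k$ large, every coefficient vanishes. Thus $\Phi$ satisfies (\ref{eq:kernel}).

In particular, the support of $\Phi$ is stable under right multiplication by $\widetilde\Gamma$. By construction, every matrix in the support has integral first column. Hence its second column is integral too. So $\Phi_S=\Phi$ is a kernel, and $C_{a,x}=0$ unless $\gamma_{a,x}$ is integral. This proves both assertions.
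\end{proof}

We now choose indices $S$ from which $h$ can be recovered. For admissible $D$, let $\mathcal T_S(D)$ be the family of matrices $T(t,r)$, $r\in\mathcal D_S$, with $4\delta t=D$.

If $n\equiv0,1\pmod4$, let $2S$ be the Gram matrix of $E_7$, resp. $A_1$, plus copies of $E_8$. Then $\delta=1$, and $\mathcal T_S(D)$ has one element $T_D$. The matrix $\Phi_S(1)$ is the identity, so $\rho_S=\rho$. Hence
\begin{equation}\label{eq:J}
J(F)=\sum_DA(T_D)\,q^D
\end{equation}
maps $\cS_{k+n}(M,\chi)^{(2n)}$ to $\cS^+_{k+1/2}(M,\chi)$.

\begin{lem}\label{l:prime}
Let $n\equiv2,3\pmod4$, and let $l$ be any prime. There is an $S$ with $\delta_S=l$. For such an $S$ we have:
\begin{enumerate}[\upshape (i)]
\item $\#\mathcal T_S(D)=1-\leg{(-1)^nD}l$;
\item $\phi_T(l)=-l$ whenever $T=T(t,r)$ and $l\mid\ff_T$;
\item the following operator maps $\cS_{k+n}(M,\chi)^{(2n)}$ to $\cS^+_{k+1/2}(M,\chi)$:
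\[
J_l(F)=\sum_{D\ {\rm admissible}}\Bigl(\sum_{T\in\mathcal T_S(l^2D)}A(T)-\chi(l)l^{k-1}\sum_{T\in\mathcal T_S(D)}A(T)\Bigr)q^D.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The ternary form attached to a maximal order in the definite quaternion algebra of discriminant $l$ gives an even lattice of determinant $2l$. It embeds primitively in $E_8$ \cite[Theorem 1.12.4]{Nik79}, with complement of rank $5$ and determinant $2l$. Adding copies of $E_8$ to one of these two lattices gives $2S$.

(i) Over $\Z_l$ we have $S\simeq S_0\perp(lv)$, with $2S_0$ unimodular and $v$ a unit. Thus $\mathcal D_S\simeq\Z/2l\Z$. On it, $-\frac14S^{-1}[r]$ becomes $ux^2/4l$ modulo $\Z$, with $u$ prime to $2l$. So $\mathcal T_S(D)$ corresponds to the solutions $x\bmod2l$ of $ux^2\equiv D\pmod{4l}$. Taking $x=1$ shows that $u\equiv(-1)^n\pmod4$. The number of solutions is therefore $1+\varepsilon\leg{(-1)^nD}l$, where $\varepsilon=\leg{(-1)^nu}l$. If $\varepsilon=1$, then $2S$ has the same discriminant form as the lattice $((-1)^{n+1}2l)$ of rank one. Milgram's formula would then give $2n-1\equiv(-1)^{n+1}\pmod8$, that is, $n\equiv0,1\pmod4$. Hence $\varepsilon=-1$.

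(ii) Over $\Z_l$, every $T=T(t,r)$ is the sum of $S_0$ and a binary form $[lv,b,c]$. Up to the square of a unit,
\[
(-1)^nD_T=(-1)^{n-1}\det(2S_0)\cdot(b^2-4lvc).
\]
For $x=1$ the last factor is a unit, and hence a square. Since $\varepsilon=-1$, the form $S_0$ is non-split modulo $l$.

Now suppose that $l\mid\ff_T$. Then $l$ divides $b$ and $c$. This is clear for odd $l$; for $l=2$ it follows from $(b/2)^2-2vc\equiv0,1\pmod4$. So the number of zeros of $T$ on $\mathbb F_l^{2n}$ is $\mathcal N=l^{2n-1}-(l-1)l^n$. The matrices $B$ with $\nu_B=l$ are the $l^{-1}s\,y\,{}^ty$, with $s\in\mathbb F_l^\times$ and $y$ running over representatives of $\mathbb P^{2n-1}(\mathbb F_l)$. Summing over them in (\ref{eq:phi}) gives
\[
l^n\phi_T(l)=1+l\,\frac{\mathcal N-1}{l-1}-\frac{l^{2n}-1}{l-1}=-l^{n+1}.
\]

(iii) From (\ref{eq:Xa}) and (ii) we read off, for $j=0,1$,
\[
\Phi_S\mat l001\ee_j=-l^{-1/2}\ee_{lj},\qquad\Phi_S\mat100l\ee_j=l^{-1}\sum_{x\equiv j\ (2)}\ee_x.
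\]
Apply Lemma \ref{l:hecke} to $\Phi_S^*$ and $F_S$. By (\ref{eq:kernel}), the terms $\mat1b0l$ add up to
\[
-l^{1/4-k/2}\sum_D\sum_{T\in\mathcal T_S(l^2D)}A(T)\,q^{D/4}\ee_{D\bmod 2}.
\]
The term $\mat l001$ is $\chi(l)l^{k/2-3/4}\sum_D\sum_{T\in\mathcal T_S(D)}A(T)q^{D/4}\ee_{D\bmod 2}$. The total is $-l^{1/4-k/2}$ times the vector attached to $J_l(F)$.
\end{proof}

\subsection{The plus space over the eigencurve}

In this subsection $N=1$. We construct the family of half-integral weight that will be lifted. Eigencurves in half-integral weight are due to Ramsey \cite{Ram08}; we need a version for the plus space, with multiplicity one. We use Riesz theory as in \cite{Buz07}, and two classicality theorems, valid for $k\ge1$ and any Nebentypus:
\begin{itemize}
\item an overconvergent generalized $U_p$-eigenform of weight $2k$ and slope $<2k-1$ is classical \cite{Col96};
\item an overconvergent $U_{p^2}$-eigenform of weight $k+1/2$ and slope $<2k-1$ is classical \cite{Ram08}.
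\end{itemize}

By (\ref{eq:coord}), $h$ is an overconvergent cusp form if and only if the $f_i$ are overconvergent modular forms of tame level one and weights $\kappa z^{-k_i}$. Let $\mathscr B$ be the Banach module of such pairs over an affinoid of weight space, with a fixed small radius of overconvergence. Lemma \ref{l:transfer}, with Kohnen's Hecke operator as $\Psi'$, shows that each ${\rm T}_l$ preserves overconvergence.

\begin{lem}\label{l:compact}
${\rm T}_p$ is a compact operator on $\mathscr B$.
\end{lem}

\begin{proof}
Let $h_i^\vee(\tau)$ be the sum of the two entries in the $i$-th row of $\Xi(4\tau)^{-1}$. It is weakly holomorphic of weight $-k_i-1/2$ on $\Gamma_0(4)$. We have $f_i=(hh_i^\vee)|U_4$, and adding to $h$ terms with inadmissible exponents does not change the right side. So the $i$-th coordinate of $h|{\rm T}_p$ is
\[
\bigl((h|U_{p^2})\,h_i^\vee\bigr)|U_4=\sum_j(m_{ij}f_j)|U_p^2,\qquad m_{ij}=\bigl(h_j(\tau)h_i^\vee(p^2\tau)\bigr)|U_4.
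\]
The $m_{ij}$ are weakly holomorphic forms of integral weight on $\Gamma_0(4p^2)$. The sum has tame level one and no pole, because ${\rm T}_p$ preserves overconvergence. As $U_p$ increases the radius of overconvergence, ${\rm T}_p$ factors through a compact restriction map.
\end{proof}

For an eigenform $f$ of level one and weight $2k$, with $k\equiv n\pmod2$, let $h_f=\sum c_f(D)q^D$ correspond to it under Kohnen's isomorphism \cite{Koh80}. Let $\alpha,\beta$ be the roots of $X^2-a_p(f)X+p^{2k-1}$. The Hecke relation at the index $p^2D$ shows that $({\rm T}_p-\alpha)({\rm T}_p-\beta)$ kills $h_f$. So $h_{f,\alpha}=\alpha^{-1}h_f|({\rm T}_p-\beta)$ has ${\rm T}_p$-eigenvalue $\alpha$. For $\dd$ fundamental and $p\nmid m$, its coefficient at $|\dd|m^2p^{2j}$ is
\begin{equation}\label{eq:stab}
\alpha^j\Bigl(1-\leg\dd p\beta p^{-k}\Bigr)c_f(|\dd|m^2).
\end{equation}
In particular $h_{f,\alpha}\ne0$, since $\beta$ has complex absolute value $p^{k-1/2}$.

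Let $k_0\equiv n\pmod2$ and $\nu\ge0$. Over a small disc around the weight $z^{k_0}$, let $\mathscr M$ be the part of $\mathscr B$ of slope $\le\nu$. Let $\mathscr M'$ be the part of slope $\le\nu$ of the overconvergent cusp forms of weight $\kappa^2$. Both are finite free Hecke modules.

\begin{lem}\label{l:match}
For a set of weights $z^k$ accumulating at $z^{k_0}$, the fibre $\mathscr M_k$ has as a basis the $h_{f,\alpha}$ with $v_p(\alpha)\le\nu$. Every Hecke operator has the same characteristic polynomial on $\mathscr M$ and $\mathscr M'$.
\end{lem}

\begin{proof}
Near $z^{k_0}$, multiplication by the $p$-adic powers of $E$ trivializes $\mathscr B$. The quotients $G/E^j$ with $G\in\cS^+_{k_0+jw_0+1/2}$ are dense in the fibre at $z^{k_0}$. By Nakayama's lemma, the projections of finitely many families $GE^{s-j}$ generate $\mathscr M$ near $s=0$. Let $k=k_0+sw_0$, where $s$ is a large integer which is $p$-adically small. Then $\mathscr M_k$ is spanned by the projections of the $h_f$. If $k>\nu+1$, at most one root $\alpha$ for $f$ has slope $\le\nu$. The projection of $h_f$ is then a non-zero multiple of $h_{f,\alpha}$, or zero if there is no such root. These forms have distinct eigenvalues, so they form a basis.

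By Coleman's theorem, and since $p$-new forms have slope $k-1$, the space $\mathscr M'_k$ has a basis of $p$-stabilizations indexed by the same pairs $(f,\alpha)$. The second assertion follows by Zariski density.
\end{proof}

\begin{prop}\label{p:family}
The overconvergent cusp forms $h$ over affinoids of $\tC$ with $h|{\rm T}_l=a_lh$ for all primes $l$ form a line bundle $\mathscr H$. A local generator $h$ has the following properties.
\begin{enumerate}[\upshape (i)]
\item $h(x)\ne0$ at every point $x$.
\item For $x$ as in Theorem {\upshape\ref{t:curve}\,(iii)}, $h(x)\in\cS^+_{k+1/2}(p^r,\chi)$ for some $r$.
\item For $x$ as in Theorem {\upshape\ref{t:curve}\,(iv)}, $h(x)$ is a multiple of $h_{f,\alpha}$.
\item Over an ordinary component, $\mathscr H$ has a non-zero section in $\mathbb I[[q]]$.
\end{enumerate}
\end{prop}

\begin{proof}
Locally, $\mathscr H$ is the common kernel of the ${\rm T}_l-a_l$ on the pullback of a finite projective Riesz summand of $\mathscr B$. It is a saturated subsheaf of a vector bundle on a smooth curve, hence a subbundle. This gives (i). Its rank is the dimension of the eigenspace in the fibre at any point outside a discrete set. Every component of $\tC$ has Zariski open image in weight space \cite[Proposition 6.4.2]{Che04}, so it contains a point of some weight $z^{k_0}$. By Lemma \ref{l:match}, points with a one-dimensional eigenspace accumulate there. So the rank is one.

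(ii) The series $h(x)=\sum f_i(4\tau)h_i$ is overconvergent of level $4$ in the sense of \cite{Ram08}. So is $h'=h(x)|U_{p^2}$, and $h'|U_{p^2}=\alpha h'$, also for $p=2$. By Ramsey's theorem $h'$ is classical. Hence so is its admissible part $\alpha h(x)$, and the $f_i=(h(x)h_i^\vee)|U_4$ are weakly holomorphic forms on some $\Gamma_1(4p^r)$. They are also overconvergent of tame level one and weight $z^{k-k_i}\chi$. By analytic continuation, they transform under $\Gamma_0(p^r)$ with character $\chi$. So $\vec h(x)$ has the required transformation law.

By Coleman's theorem the $a_l(x)$ belong to a classical form. This form is cuspidal, since an Eisenstein eigenform of tame level one and finite slope $<2k-1$ has non-zero constant term. Thus $a_l(x)\ne1+l^{2k-1}$. For $l\equiv1\pmod{4p^r}$, the operator ${\rm T}_l$ multiplies the constant terms of $h(x)$ at all cusps by $1+l^{2k-1}$. So they vanish.

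(iii) Apply Lemma \ref{l:match} with $k_0=k$ and $\nu=v_p(\alpha)$. By Coleman's theorem, the generalized eigenspace of $x$ in $\mathscr M'_k$, and hence in $\mathscr M_k$, has dimension $1$ if $\alpha\ne\beta$ and $2$ if $\alpha=\beta$. In the first case it is spanned by $h_{f,\alpha}$. In the second it is spanned by $h_{f,\alpha}$ and $h_f$, and $h_f$ is not an eigenvector of ${\rm T}_p$.

(iv) Let $\Lambda$ be the Iwasawa algebra of the relevant component of weight space. Take $k$ as in the first assertion of Lemma \ref{l:match}, with $\nu=0$. Choose $G_i\in\cS^+_{k+1/2}\cap\Z[[q]]$ whose ordinary projections form a basis of $\mathscr M_k$. Let ${\bf E}\in\Lambda[[q]]$ be the Eisenstein family of weight $\kappa z^{-k}$ with constant term $1$ \cite{CM98,Buz07}. It specializes to $1$ at $\kappa=z^k$. The ordinary projections $\lim_m(G_i{\bf E}(4\tau))|{\rm T}_p^{m!}$ lie in $\Lambda[[q]]$, and form a basis of the ordinary part outside a discrete set of weights. The ${\rm T}_l$ preserve $\Lambda[[q]]$, so by Cramer's rule their matrices in this basis have entries in ${\rm Frac}\,\Lambda$. The eigenline is therefore defined over ${\rm Frac}\,\mathbb I$, and it remains to clear denominators.
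\end{proof}

\section{Main results}

We first construct the classical lifting in every level.

\begin{thm}\label{t:classical}
Let $M\ge1$, let $\chi$ be any character modulo $M$, and let $h\in\cS^+_{k+1/2}(M,\chi)$. Then
\[
F=\sum_{T>0}\ \sum_{a\mid\ff_T}\chi(a)a^{k-1}\phi_T(a)\,c(D_T/a^2)\,q^T
\]
belongs to $\cS_{k+n}(M,\chi)^{(2n)}$.
\end{thm}

\begin{proof}
Put $g=2n$. We may assume $h\ne0$, so that $\chi(-1)=(-1)^{k+n}$. The coefficients of $F$ grow polynomially and are invariant under $\GL_g(\Z)$. So $F$ converges and has the required transformation law under ${\rm P}(\Z)$. By Proposition \ref{p:kernel} and Lemma \ref{l:hecke},
\[
F_S=\sum_a\chi(a)a^{k-1}X_a(h)\in\cS_{k+1/2}(M,\chi,\rho_S)
\]
for every $S>0$. It follows that $F$ has the required law under $\iota(\Gamma_0(M))$. It also follows that $F|\iota(\sigma)$ is supported on positive definite matrices for every $\sigma\in\SL_2(\Z)$.

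We claim that ${\rm P}(\Z)$ and $\iota(\Gamma_0(M))$ generate $\Gamma_0^{(g)}(M)$ for every $g\ge1$. The group $\Gamma'$ they generate contains $\mat10{MB}1$ for all $B\in\Sym_g(\Z)$, by conjugation with $\GL_g(\Z)$. Let $g\ge2$, and let $(x;y)\in\Z^g\times M\Z^g$ be primitive. Using $\GL_g(\Z)$, we make $y=(0,\dots,0,y_g)$. The substitutions $x\mapsto x+By$ then change $x$ by an arbitrary element of $y_g\Z^g$, so we can make $x$ primitive, and then equal to the first basis vector $e_1$. A substitution $y\mapsto y+MBx$ now makes $y=0$. Thus $\Gamma_0^{(g)}(M)$ is generated by $\Gamma'$ and the stabilizer of $(e_1;0)$. This stabilizer is generated by $\Gamma_0^{(g-1)}(M)$ and a subgroup of ${\rm P}(\Z)$, so the claim follows by induction. Hence $F$ is a modular form.

Finally, let $(x;y)$ be any primitive vector. After making $y=(0,\dots,0,y_g)$, we can make $y=0$ by some $\iota(\sigma)$, and then $x=e_1$ by $\GL_g(\Z)$. Therefore
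\[
\Sp_{2g}(\Z)={\rm P}(\Z)\cdot\iota(\SL_2(\Z))\cdot{\rm P}(\Z)\cdot{\rm Stab}(e_1;0).
\]
For $\gamma$ in the product of the first three factors, $F|\gamma$ is supported on positive definite matrices. So the Siegel operator attached to $(e_1;0)$ kills $F|\gamma$ for all $\gamma\in\Sp_{2g}(\Z)$, and $F$ is cuspidal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) For (P3), this is Theorem \ref{t:classical} with $M=Np^r$. For (P1) and (P2), let $\Psi':\cS^+\to\cS^{(2n)}$ be the lifting of Theorem \ref{t:classical} with $M=N$. Put
\[
\Psi(h)=\sum_{T>0}\ \sum_{a\mid\ff_T,\ (a,Np)=1}a^{-1}\phi_T(a)\,c(D_T/a^2;[a]h)\,q^T.
\]
This map is bounded, because $\phi_T(a)\in a^{-n}\Z$ and the $[a]$ are uniformly bounded. In degree $k>n$, the maps $\Psi$ and $\Psi'$ differ only by the terms with $p\mid a$, for which $|a^{k-1}\phi_T(a)|\le p^{n+1-k}$. So Lemma \ref{l:transfer} applies. On forms of weight $\kappa+1/2$, the extension of $\Psi$ is $\Lift_\kappa$.

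(ii) Let $l\mid Np$. We have $D_{lT}=l^{2n}D_T$, and $\phi_{lT}(a)=\phi_T(a)$ for $l\nmid a$. This gives the formula for $U_l$.

Let $l\nmid Np$, and let $\mathsf t$ be a double coset in the Hecke algebra at $l$. A representative $\mat{G}{B}0{G'}$ of similitude $\mu$, with $\det G$ a power of $l$, acts by
\[
F\longmapsto\kappa(\det G)(\det G)^n\mu^{-n(2n+1)}F\bigl((GZ+B)G'^{-1}\bigr).
\]
So the coefficient of $F|\mathsf t$ at $T$ is a finite sum of terms $u\,\kappa(l)^iA(T')$ with $D_{T'}\in l^{2\Z}D_T$, where $u\in\Q$, $i$ and $T'$ depend only on $\mathsf t$ and $T$. The value of the Satake transform of $\mathsf t$ at (\ref{eq:satake}) is $Q(\alpha_l+\beta_l,\kappa(l))$ for a fixed $Q\in\Q[X,Y^{\pm1}]$. We claim that
\[
\Lift_\kappa(h)|\mathsf t=\Lift_\kappa\bigl(h|Q({\rm T}_l,\kappa(l))\bigr)
\]
for every admissible $h$. The coefficient of the difference at $T$ is a finite sum
\[
\sum_{l\nmid a}\ \sum_i\kappa(a)\,P_{a,i}(\kappa(l))\,c(l^{2i}D_T/a^2)
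\]
over distinct admissible indices, with Laurent polynomials $P_{a,i}$ depending only on $\mathsf t$ and $T$. By Fact \ref{f:ikeda}, this expression vanishes if $h\in\cS^+_{k+1/2}$ and $\kappa(a)$ is replaced by $a^k$ for all $a$. By Lemma \ref{l:sep}, $P_{a,i}(l^k)=0$ for all large $k\equiv n\pmod2$. Hence $P_{a,i}=0$, which proves the claim.

(iii) Suppose first that $n\equiv2\pmod4$; we show that $\Lift_\kappa(\theta_\kappa)=0$. Its coefficient at $T$ vanishes unless $D_T=m^2$. In that case $\xi=1$ and $\lambda_j(l^{1/2})=l^{j/2}$, so by (\ref{eq:expand}) the coefficient is
\[
\kappa(m)\sum_{a\mid m}\frac{\phi_T(a)}a=\frac{\kappa(m)}m\prod_lF_l(T;l^{-n}).
\]
There is no positive definite even unimodular lattice of rank $2n\equiv4\pmod8$. Hence $T$ is non-split over some $\Q_l$, and the local density $b_l(T;l^{-n})$ vanishes. The function $\gamma_l(Y)/(1-l^nY)$ does not vanish at $Y=l^{-n}$, so $F_l(T;l^{-n})=0$.

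If $n\equiv2\pmod4$, we may therefore replace $h$ by $h-c(1)\theta_\kappa$ and assume $c(1)=0$. Every admissible $D$ is of the form $D_T$, except possibly $D=1$ when $n\equiv2\pmod4$. For $n\equiv0,1\pmod4$, take $T=T_D$. Otherwise apply Lemma \ref{l:prime}\,(i) with a prime $l\mid D$. For such a $T$, the difference $A(T)-c(D)$ is a $\Z_{(p)}[\kappa(\mathcal Z)]$-linear combination of the $c(D')$ with $D'<D$. The assertion follows by induction on $D$.

(iv) Let $n\equiv0,1\pmod4$. The map $J$ of (\ref{eq:J}) preserves (P3). By Lemma \ref{l:transfer} with $\Psi=\Psi'=J$, it also preserves (P1) and (P2). Since $\delta=1$, Proposition \ref{p:kernel} gives $J(F)=h$.

Let $n\equiv2,3\pmod4$. Define $J_{l,\kappa}$ by the formula for $J_l$ in Lemma \ref{l:prime}, with $\kappa(l)/l$ in place of $\chi(l)l^{k-1}$. By that lemma it preserves (P3). For (P1) and (P2), apply Lemma \ref{l:transfer} with $\Psi'=J_l$ in level $N$. If $l\ne p$, take $\Psi=\Psi'$, which is bounded. If $l=p$, obtain $\Psi$ by dropping the term containing $p^{k-1}$. By Proposition \ref{p:kernel} and Lemma \ref{l:prime}\,(ii), we have $A(T)=c(D)-\kappa(l)c(D/l^2)$ for $T\in\mathcal T_S(D)$. So the $D$-th coefficient of $J_{l,\kappa}(F)$ is
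\[
c(l^2D)-\kappa(l)c(D)-\frac{\kappa(l)}l\Bigl(1-\leg{(-1)^nD}l\Bigr)\bigl(c(D)-\kappa(l)c(D/l^2)\bigr).
\]
That is,
\begin{equation}\label{eq:JL}
J_{l,\kappa}(\Lift_\kappa(h))=h\big|\bigl({\rm T}_l-\kappa(l)(1+l^{-1})\bigr).
\end{equation}
This proves the last assertion of (iv). For $l=p$, it shows that $h|{\rm T}_p$ has the property of $F$. Together with (i), it also shows that ${\rm T}_p$ preserves each of the three properties. If $h$ has finite slope, then $h$ is obtained from $h|{\rm T}_p$ by a polynomial in ${\rm T}_p$, so $h$ has that property too.

Assertion (v) is proved in \S5.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:curve}]
Put $\mathscr L=\mathscr H^{-1}$, with $\mathscr H$ as in Proposition \ref{p:family}. Let ${\bf a}_T$ be the functional which sends $h\in\mathscr H$ to the $T$-th coefficient of $\Lift_\kappa(h)$. Assertion (i) follows from Theorem \ref{t:main}\,(i) and (ii). For a local generator $h$, the series $h(x)$ is non-zero and has a non-zero ${\rm T}_p$-eigenvalue, whereas $\theta_\kappa|{\rm T}_p=0$. So (ii) follows from Theorem \ref{t:main}\,(iii). Assertion (iii) follows from Proposition \ref{p:family}\,(ii) and Theorem \ref{t:classical}. For (iv), use Proposition \ref{p:family}\,(iii), insert (\ref{eq:stab}) in (\ref{eq:lift}), and apply (\ref{eq:expand}) at the primes $l\ne p$. Finally, (v) follows from Proposition \ref{p:family}\,(iv) and Theorem \ref{t:main}\,(iii).
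\end{proof}

\section{Appendix: the exceptional cases}

We prove Theorem \ref{t:main}\,(v). Throughout, $N=1$.

\subsection{The case $n\equiv2\pmod4$}
Let $\kappa(z)=z^k$ with $k\ge2$ even. Then $\Lift_\kappa(\theta_\kappa)=0$ is classical. On the other hand, $\theta_\kappa|{\rm T}_l=(l^k+l^{k-1})\theta_\kappa$ for $l\ne p$. By the Shimura correspondence and Deligne's bound, $\theta_\kappa$ is not a classical cusp form.

\subsection{The case $n\equiv3\pmod4$}
Let $H=\sum_{D\ge0}H(D)q^D$ be the generating series of the Hurwitz class numbers. Let $H^+$ be its part supported on the $D$ with $-D\in(\Z_p^\times)^2$. For a modification of $H$ which is a $p$-adic modular form, see Williams \cite{Wil17}.

\begin{prop}
Let $\kappa(z)=z$. Then $\Lift_\kappa(H^+)$ is an overconvergent cusp form, but $H^+$ is not a $p$-adic cusp form.
\end{prop}

\begin{proof}
Since $8\mid2n+2$, we can form the genus theta series $\Theta$ of genus $2n$ of the even unimodular lattices of rank $2n+2$. It has level one and weight $n+1$. By Siegel's formula, its coefficient at $T>0$ is a non-zero constant times $D_T^{1/2}\prod_lb_l(T;l^{-n-1})$. By (\ref{eq:siegel}) and the class number formula, this is a non-zero constant times
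\[
H(|\dd_T|)\,\ff_T^{1/2}\prod_l\widetilde F_l(T;l^{-1/2})=\sum_{a\mid\ff_T}\phi_T(a)H(D_T/a^2).
\]
The equality is (\ref{eq:ikeda}), as the $H(D)$ satisfy the Hecke relations with $k=1$ and eigenvalues $1+l$.

Hence $\Lift_\kappa(H^+)$ is a constant multiple of the part of $\Theta$ supported on the $T$ with $-\det(2T)\in(\Z_p^\times)^2$. This condition depends only on $T$ modulo $p^3$ and is invariant under $\GL_{2n}(\Z_p)$. Writing this part as a combination of the translates $\Theta(Z+p^{-3}B)$, we see that it is a modular form of weight $n+1$ on $\Gamma_0^{(2n)}(p^6)$. Through the canonical subgroup, it defines a section of $\omega^{n+1}$ of tame level one on a strict neighborhood of the ordinary locus. It has no singular Fourier coefficients, so this section vanishes on the boundary. By Proposition \ref{p:BW}, it is an overconvergent cusp form.

Let $\mathscr V$ be the closure, for $\|\cdot\|$, of the span of all holomorphic modular forms of half-integral weight on the groups $\Gamma_1(4p^r)$. Suppose that $H^+\in\mathscr V$. By Zagier \cite{Zag75}, there is a function $\beta$ such that
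\[
H(\tau)+y^{-1/2}\sum_{s\in\Z}\beta(s^2y)q^{-s^2}\qquad(y={\rm Im}\,\tau)
\]
has moderate growth and transforms with weight $3/2$ on $\Gamma_0(4)$. So both $H(\tau)-pH(p^2\tau)$ and $H^+$ are completed by the terms with $p\nmid s$. Their difference is therefore a holomorphic modular form, and $G=H(\tau)-pH(p^2\tau)$ lies in $\mathscr V$. Hence so does $H=\sum_{j\ge0}p^jG(p^{2j}\tau)$.

It follows that $H\cdot\sum_{s\in\Z}q^{s^2}=\sum b(m)q^m$ is congruent modulo $p^3$ to a finite sum of forms $g_i$ of integral weight, each an eigenform for the Hecke operators away from $2p$. Let $a_l(g_i)$ be their eigenvalues, which lie in the ring of integers of a $p$-adic field. For primes $l<l'$ not dividing $2p$, the Kronecker-Hurwitz relation gives
\[
2l'(1+l)=b(4ll')\equiv\sum_iu_i\,a_l(g_i)\,a_{l'}(g_i)\pmod{p^3},
\]
where $u_i$ is the fourth coefficient of $g_i$. By the pigeonhole principle, there is an infinite set of primes $l\equiv1\pmod{p^3}$ on which all the $u_ia_l(g_i)$ are constant modulo $p^3$. Choose $l_1<l_2<l_3$, with $l_1,l_3$ in this set and $l_2\equiv-1\pmod{p^3}$ prime. Then $b(4l_1l_2)\equiv b(4l_2l_3)$, that is, $-4\equiv0\pmod{p^3}$. This contradiction shows that $H^+\notin\mathscr V$.
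\end{proof}

\begin{thebibliography}{MTW26}

\bibitem[Ami64]{Ami64} Y. Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France \textbf{92} (1964).

\bibitem[AIP15]{AIP15} F. Andreatta, A. Iovita and V. Pilloni, \emph{$p$-adic families of Siegel modular cuspforms}, Ann. of Math. \textbf{181} (2015).

\bibitem[Buz07]{Buz07} K. Buzzard, \emph{Eigenvarieties}, in: $L$-functions and Galois representations, Cambridge Univ. Press, 2007.

\bibitem[CdV22]{CdV22} D. Casazza and C. de Vera-Piquero, \emph{On $p$-adic $L$-functions for ${\rm GL}(2)\times{\rm GL}(3)$ via pullbacks of Saito-Kurokawa lifts}, arXiv:2202.06566.

\bibitem[Che04]{Che04} G. Chenevier, \emph{Familles $p$-adiques de formes automorphes pour ${\rm GL}_n$}, J. reine angew. Math. \textbf{570} (2004).

\bibitem[Col96]{Col96} R. Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. \textbf{124} (1996); \emph{Classical and overconvergent modular forms of higher level}, J. Th\'eor. Nombres Bordeaux \textbf{9} (1997).

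\bibitem[CM98]{CM98} R. Coleman and B. Mazur, \emph{The eigencurve}, in: Galois representations in arithmetic algebraic geometry, Cambridge Univ. Press, 1998.

\bibitem[EZ85]{EZ85} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.

\bibitem[FC90]{FC90} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Gue00]{Gue00} P. Guerzhoy, \emph{On $p$-adic families of Siegel cusp forms in the Maa\ss\ Spezialschar}, J. reine angew. Math. \textbf{523} (2000).

\bibitem[Hid04]{Hid04} H. Hida, \emph{$p$-adic automorphic forms on Shimura varieties}, Springer, 2004.

\bibitem[Ibu12]{Ibu12} T. Ibukiyama, \emph{Saito-Kurokawa liftings of level $N$ and practical construction of Jacobi forms}, Kyoto J. Math. \textbf{52} (2012).

\bibitem[Ike01]{Ike01} T. Ikeda, \emph{On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$}, Ann. of Math. \textbf{154} (2001).

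\bibitem[IY15]{IY15} T. Ikeda and S. Yamana, \emph{On the lifting of Hilbert cusp forms to Hilbert-Siegel cusp forms}, arXiv:1512.08878.

\bibitem[Kat99]{Kat99} H. Katsurada, \emph{An explicit formula for Siegel series}, Amer. J. Math. \textbf{121} (1999).

\bibitem[Kaw10]{Kaw10} H. Kawamura, \emph{On certain constructions of $p$-adic families of Siegel modular forms of even genus}, arXiv:1011.6476.

\bibitem[Kit84]{Kit84} Y. Kitaoka, \emph{Dirichlet series in the theory of Siegel modular forms}, Nagoya Math. J. \textbf{95} (1984).

\bibitem[Koh80]{Koh80} W. Kohnen, \emph{Modular forms of half-integral weight on $\Gamma_0(4)$}, Math. Ann. \textbf{248} (1980).

\bibitem[Koh02]{Koh02} W. Kohnen, \emph{Lifting modular forms of half-integral weight to Siegel modular forms of even genus}, Math. Ann. \textbf{322} (2002).

\bibitem[KK05]{KK05} W. Kohnen and H. Kojima, \emph{A Maass space in higher genus}, Compos. Math. \textbf{141} (2005).

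\bibitem[LN12]{LN12} M. Longo and M.-H. Nicole, \emph{The Saito-Kurokawa lifting and Darmon points}, arXiv:1201.3515.

\bibitem[MTW26]{MTW26} M. Manji, F. E. Th{\o}gersen and J.-F. Wu, \emph{Families of symplectic Galois representations over small parabolic eigenvarieties for Siegel cuspforms of genus $2$}, arXiv:2604.18433.

\bibitem[Nik79]{Nik79} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979).

\bibitem[Pan07]{Pan07} A. Panchishkin, \emph{On zeta functions and families of Siegel modular forms}, arXiv:0709.1645.

\bibitem[Pil13]{Pil13} V. Pilloni, \emph{Overconvergent modular forms}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[Ram08]{Ram08} N. Ramsey, \emph{The half-integral weight eigencurve}, Algebra Number Theory \textbf{2} (2008).

\bibitem[Sch03]{Sch03} R. Schmidt, \emph{On the spin $L$-function of Ikeda's lifts}, Comment. Math. Univ. St. Pauli \textbf{52} (2003).

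\bibitem[Ser73]{Ser73} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, in: Lecture Notes in Math. \textbf{350}, Springer, 1973.

\bibitem[Ste94]{Ste94} G. Stevens, \emph{$\Lambda$-adic modular forms of half-integral weight and a $\Lambda$-adic Shintani lifting}, Contemp. Math. \textbf{174} (1994).

\bibitem[Wil17]{Wil17} B. Williams, \emph{A $p$-adic completion of Zagier's Eisenstein series}, arXiv:1711.07157.

\bibitem[Yam10]{Yam10} S. Yamana, \emph{Maass relations in higher genus}, Math. Z. \textbf{265} (2010).

\bibitem[Zag75]{Zag75} D. Zagier, \emph{Nombres de classes et formes modulaires de poids $3/2$}, C. R. Acad. Sci. Paris \textbf{281} (1975).

\end{thebibliography}

\end{document}
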